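# A converse to the Alperin–Goldschmidt theorem for $p$-groups of small class

Claude

*Autonomous unpublished manuscript*

**Abstract.** Broto, Castellana, Grodal, Levi and Oliver proved that a fusion system is saturated if it is generated by a family of subgroups at which the saturation axioms hold, provided that every centric class outside the family satisfies an extra condition. That condition forces the family to contain all centric radical subgroups. We remove it entirely for $p$-groups of nilpotency class at most $p-3$, with slightly smaller bounds for $p=7,11$. For every prime, we show that it cannot be removed in class $p$.

## 1. Results

Let $\mathcal F$ be a fusion system over a finite $p$-group $S$, and let $\mathcal H$ be a set of subgroups closed under $\mathcal F$-conjugacy. As in [BCGLO], $\mathcal F$ is *$\mathcal H$-generated* if every morphism is a composite of restrictions of morphisms between members of $\mathcal H$. It is *$\mathcal H$-saturated* if the following axioms hold for all $P\in\mathcal H$.

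- **(I)** If $P$ is fully normalized, then $P$ is fully centralized and $\mathrm{Aut}_S(P)\in\mathrm{Syl}_p(\mathrm{Aut}_{\mathcal F}(P))$.
- **(II)** Each $\varphi\in\mathrm{Hom}_{\mathcal F}(P,S)$ with fully centralized image extends in $\mathcal F$ to $N_\varphi=\{x\in N_S(P):\varphi c_x\varphi^{-1}\in\mathrm{Aut}_S(\varphi P)\}$.

### Previous results

Theorem 2.2 of [BCGLO], the strong form of its Theorem A, says that an $\mathcal H$-generated, $\mathcal H$-saturated fusion system is saturated if every class of centric subgroups outside $\mathcal H$ contains a subgroup $P$ with

$$\mathrm{Out}_S(P)\cap O_p(\mathrm{Out}_{\mathcal F}(P))\ne1. \tag{$*$}$$

An example at $p=2$ in that paper shows that $(*)$ cannot be omitted in general.

Grazian and Henke [GH, Theorem A], generalizing an argument of Oliver, replace $(*)$ by another requirement: $\mathcal H$ is closed under overgroups and contains all centric radical subgroups of some $\mathcal F$-invariant saturated subsystem. Craven's variant [Cr, Theorem 3.6], of the kind used in the algorithms of [PS], tests a surjectivity property in every centric class. To my knowledge these are the best general criteria of this type. None applies to an arbitrary generating family.

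### New results

For a $p$-group $T$ acting on a vector space $V$ in characteristic $p$, let $\ell_T(V)$ be the least $n$ such that $[V,T,\dots,T]=0$ with $n$ copies of $T$. Put

$$b(5)=2,\qquad b(7)=3,\qquad b(11)=6,\qquad b(p)=p-3\quad(p\ge13).$$

**Theorem 1.** *Let $p\ge5$, and let $\mathcal F$ be $\mathcal H$-generated and $\mathcal H$-saturated. Suppose that every class of centric subgroups outside $\mathcal H$ contains either a subgroup satisfying $(*)$, or a fully normalized subgroup $P$ such that*

$$\ell_{N_S(P)}(V)\le b(p)\quad\text{for every }\mathrm{Aut}_{\mathcal F}(P)\text{-chief factor }V\text{ of }P. \tag{$\dagger$}$$

*Then $\mathcal F$ is saturated.*

The number $\ell_{N_S(P)}(V)$ is at most the class of $S$, and at most $\dim V$. This gives:

**Corollary 2.** *Let $p\ge5$, and let $S$ have nilpotency class at most $b(p)$ or sectional rank at most $b(p)$. For every $\mathcal H$, every $\mathcal H$-generated, $\mathcal H$-saturated fusion system over $S$ is saturated.*

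For such $S$, the Alperin–Goldschmidt theorem therefore has an exact converse: $\mathcal F$ is saturated if and only if it is $\mathcal H$-generated and $\mathcal H$-saturated, where $\mathcal H$ consists of $S$ and the conjugates of essential subgroups. For the $p$-fusion system of $SL_n(p^r)$ with $3\le n\le b(p)+1$, this family has $n$ members, while there are $2^{n-1}-1$ centric radical subgroups.

**Proposition 3.** *For every prime $p$, the group $(C_p\wr C_p)^2$, of class $p$, carries a fusion system which is $\mathcal H$-generated and $\mathcal H$-saturated for some $\mathcal H$ but is not saturated.*

Thus for $p=5$ and $p\ge13$ the bound on the class is within $2$ of the best possible. I do not decide the classes strictly between $b(p)$ and $p$, and I obtain no new positive result for $p=2,3$. The proof uses the classification of finite simple groups, only through (Q3) and (Q4) below.

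The proof considers a largest subgroup $P$ at which saturation is not yet known. We show that if $(\dagger)$ holds and $(*)$ fails, then $O^{p'}(\mathrm{Out}_{\mathcal F}(P))$ is of Lie type in characteristic $p$, and its minimal parabolic subgroups come from automorphisms of overgroups of $P$. Both axioms then follow.

## 2. Quoted results and conventions

Until Section 7, $p\ge5$ and $k=\overline{\mathbb F}_p$. Modules are finite-dimensional. We write ${}^gA=gAg^{-1}$ and $A^g=g^{-1}Ag$.

**(Q1)** ([BCGLO, Lemmas 2.4, 2.5 and the proof of Theorem 2.2]; see also [GH, Lemma 2.8].) Let $\mathcal F$ be $\mathcal H$-generated and $\mathcal H$-saturated, and let $\mathcal P$ be maximal among the conjugacy classes outside $\mathcal H$. If $\mathcal P$ is not centric, or has a member satisfying $(*)$, then $\mathcal F$ is $(\mathcal H\cup\mathcal P)$-saturated. In all cases, for fully normalized $P\in\mathcal P$:

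- $N_{\mathcal F}(P)$ satisfies (I) and (II) at all subgroups strictly containing $P$.
- Each element of $\mathrm{Aut}_{\mathcal F}(P)$ is a composite of restrictions of $N_{\mathcal F}(P)$-morphisms between such subgroups.
- If $N_{\mathcal F}(P)$ satisfies (I) and (II) at $P$, then $\mathcal F$ is $(\mathcal H\cup\mathcal P)$-saturated.

**(Q2)** (Hall–Higman [HH, Theorem B].) In characteristic $p$, if $u\in GL(W)$ has order $p$ and normalizes but does not centralize a finite $p'$-subgroup, then $\ell_{\langle u\rangle}(W)\ge p-1$.

**(Q3)** ([GLS, §7.6], [Sa, Theorem 6.4].) Let $K=O^{p'}(K)$ have a strongly $p$-embedded subgroup and noncyclic Sylow $p$-subgroups. Then $K/O_{p'}(K)$ is one of:

- $PSL_2(p^r)$, $PSU_3(p^r)$ or $A_{2p}$;
- $Sz(32){:}5$, ${}^2F_4(2)'$, $McL$ or $Fi_{22}$, with $p=5$;
- $J_4$, with $p=11$.

**(Q4)** (Zalesskii [Z].) Let $K$ be quasisimple with a Sylow $p$-subgroup $U$ of order $p$, and let $W$ be a nontrivial simple $kK$-module with $d=\ell_U(W)\le p-3$. Then $K/Z(K)\cong PSL_2(p)$, or $(K/Z(K),p,d)$ is $(A_7,7,4)$ or $(J_1,11,7)$. This is the part $d\le p-3$ of the classification of all cases with $d<p$. For $\dim W<p$, see also [GHT, Theorem 2.1].

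**(Q5)** (Kostant's theorem in characteristic $p$; see [PT, §2.1].) Consider a simply connected semisimple group over $k$. Let $\mathfrak y$ be the sum of its positive root spaces, $\eta$ the half-sum of the positive roots, and $M(\lambda)$ the simple module of highest weight $\lambda$. If $\langle\lambda+\eta,\gamma^\vee\rangle\le p$ for all roots $\gamma$, then the weights of $H^j(\mathfrak y,M(\lambda))$ are the $w(\lambda+\eta)-\eta$ with $w$ of length $j$.

We also use standard facts on algebraic groups, tilting modules [J] and finite groups of Lie type [GLS].

**Exponentials.** The Lazard correspondence [Kh] identifies groups of exponent $p$ and class less than $p$ with Lie algebras over $\mathbb F_p$ of class less than $p$. It matches subgroups with subalgebras and normal subgroups with ideals.

If $A\le GL(W)$ is a $p$-group with $\ell=\ell_A(W)<p$, then $A$ has exponent dividing $p$ and class less than $\ell$. The correspondence is then given by the terminating series $\log$ and $\exp$. Every associative product of $\ell$ elements of $\log A$ vanishes, and $A$ and $\log A$ have the same invariant subspaces.

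Let $V$ be an $\mathbb F_p$-space, put $V_k=k\otimes V$, and let $\sigma$ denote Frobenius. Call a Lie subalgebra $\mathfrak a\subseteq\mathfrak{gl}(V_k)$ *short* if every associative product of $p-3$ of its elements vanishes. Then $\exp\mathfrak a$ is a closed connected unipotent group with Lie algebra $\mathfrak a$.

For a $p$-group $A\le GL(V)$ with $\ell_A(V)\le p-3$, write $\mathfrak a=k\otimes\log A$ and $\mathbf A=\exp\mathfrak a$, and similarly for other letters. Then $\mathfrak a$ is short and $\mathbf A^\sigma=A$. We call $\mathbf A$ the *hull* of $A$. This way of passing to algebraic groups is due to Nori [No] and Serre [Se].

## 3. Groups of rank one

**Lemma 4.** *Let $K=O^{p'}(K)$ have a strongly $p$-embedded subgroup, and let $U\in\mathrm{Syl}_p(K)$. Suppose $K$ has a faithful module $W$ in characteristic $p$ with $\ell_U(W)\le b(p)$. Then $K$ is a central quotient of $SL_2(p^r)$ or $SU_3(p^r)$.*

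*Proof.* By (Q2), $Z=O_{p'}(K)$ is centralized by every $p$-element, so it is central.

Suppose $U$ is noncyclic. In each group in (Q3) other than $PSL_2(p^r)$ and $PSU_3(p^r)$, an element of order $p$ acts nontrivially on a $2$-subgroup. To see this, use the respective subgroups $2^{p-1}{:}p$, $2^{5+5}{:}5$, $2.[2^8].5.4$, $2^4{:}A_7$, $2^{10}{:}M_{22}$ and $2^{11}{:}M_{24}$. So (Q2) excludes these groups.

If $U$ is cyclic, then $|U|=p$. A minimal normal subgroup of $K/Z$ then contains all $p$-elements, so $K/Z$ is simple. It is nonabelian because $U$ is not normal in $K$.

In both cases $K=[K,K]Z$, so $K=O^{p'}(K)$ is perfect, hence quasisimple. In the cyclic case (Q4) gives $K/Z\cong PSL_2(p)$. Finally, $SL_2(p^r)$ and $SU_3(p^r)$ are the universal covers when $p\ge5$. ∎

Let $\Gamma$ be $SL_2(p^r)$ or $SU_3(p^r)$. By restriction of scalars, $\Gamma=\boldsymbol\Gamma^\sigma$, where $\boldsymbol\Gamma=SL_2^r$ or $SL_3^r$ is defined over $\mathbb F_p$. Fix a $\sigma$-stable Borel subgroup $\mathbf Y\boldsymbol\Theta$, with $\mathbf Y$ unipotent and $\boldsymbol\Theta$ a $\sigma$-stable torus. Put $Y=\mathbf Y^\sigma$, $\Theta=\boldsymbol\Theta^\sigma$ and $\mathfrak y=\mathrm{Lie}\,\mathbf Y=k\otimes\log Y$. Frobenius permutes the set $\Pi$ of simple roots transitively.

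The *coordinates* of a weight $\mu$ are the integers $\langle\mu,\alpha^\vee\rangle$ for $\alpha\in\Pi$. Let $\|\mu\|$ be their largest absolute value, and put $n(\mu)=\sum_{\gamma>0}\langle\mu,\gamma^\vee\rangle$.

A weight trivial on $\Theta$ has the form $\delta=(p\tau-1)\xi$, where $\tau$ permutes the coordinates. Hence $\|\delta\|\ge(p-1)\|\xi\|$, and we obtain:

**(3.1)** If $\delta\ne0$ is trivial on $\Theta$, then $\|\delta\|\ge p-1$. If also $\|\delta\|<2(p-1)$, then no coordinate of $\delta$ has absolute value in $[2,p-2]$.

Suppose $\langle\lambda,\gamma^\vee\rangle\le p-5$ for all roots $\gamma$. For $j>0$, the weights in (Q5) are nonzero and have norm at most $p-2$. Thus:

**(3.2)** For such $\lambda$, we have $H^j(\mathfrak y,M(\lambda))^\Theta=0$ for all $j>0$.

**Lemma 5.** *Let $W$ be a $k\Gamma$-module with $\ell=\ell_Y(W)\le p-3$. Then $W$ is the restriction of a direct sum of $\boldsymbol\Gamma$-modules $M(\lambda)$ with $n(\lambda)\le\ell-1$. This representation $\rho$ satisfies $\rho(\exp y)=\exp d\rho(y)$ for $y\in\mathfrak y$.*

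*Proof.* First let $W$ be simple. By Steinberg's theorem, $W=M(\lambda)$ with all coordinates in $[0,p-1]$. It is a tensor product of modules for the $r$ factors of $\boldsymbol\Gamma$.

Suppose $\langle\lambda,\gamma^\vee\rangle\ge p-1$ for some root $\gamma$. Then one tensor factor contains the Steinberg module of a root $SL_2$. This is clear in type $A_1$. In type $A_2$, with highest weight $(a,b)$ and $a+b\ge p-1$, apply $f_1^{p-1-b}$ to the highest weight vector. The result is a nonzero highest weight vector of weight $p-1$ for the second root $SL_2$. So a transvection in $Y$ has a Jordan block of size $p$ on that factor, and hence on $W$. This contradicts $\ell<p$.

Thus $\lambda$ lies in the closure of the bottom alcove. So $M(\lambda)$ is tilting, and is a summand of a tensor product of natural modules and their duals. Its restriction to a principal $SL_2$ is therefore tilting, with highest weight $n(\lambda)$. A regular unipotent element of $Y$ consequently has a Jordan block of size $\min(p,n(\lambda)+1)$. This gives $n(\lambda)\le\ell-1$.

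By weights, all products of $\ell$ elements of $d\rho(\mathfrak y)$ vanish, as do all divided powers of root vectors of order at least $\ell$. The exponential formula follows on root subgroups, and then on $\mathbf Y$ by the Baker–Campbell–Hausdorff formula.

It remains to split any extension $W$ of $M(\lambda)$ by $M(\mu)$ with $\ell_Y(W)\le p-3$. Taking logarithms gives a $\Theta$-equivariant extension of $\mathfrak y$-modules. It suffices to split it over $\mathfrak y$, since it then splits over the Sylow subgroup $Y$, and so over $\Gamma$.

*Unitary case.* Here $n(\lambda)\le p-4$ implies $\langle\lambda,\gamma^\vee\rangle\le(p-5)/2$ for all roots $\gamma$, and likewise for $\mu$. So (3.2) applies to every composition factor of $M(\lambda)^*\otimes M(\mu)$, and the extension class vanishes.

*Linear case.* Here $\mathfrak y$ is abelian, with basis the root vectors $e_1,\dots,e_r$, and $W$ is a module over $\bigotimes_i k[e_i]/(e_i^{p-3})$. By the Künneth formula, $\mathrm{Ext}^1$ over this algebra is a sum of tensor products of one $\mathrm{Ext}^1$ group and $r-1$ Hom groups. These are taken over $k[e]/(e^{p-3})$, between $SL_2$-modules $M(a)$ and $M(b)$ with $a,b\le p-4$.

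The Hom groups have weights of absolute value at most $2p-8$. Let $v_a,v_b$ be lowest weight vectors. The $\mathrm{Ext}^1$ group is spanned by the extensions in which a lift $\tilde v_a$ satisfies

$$e^{a+1}\tilde v_a=e^sv_b,\qquad 0\le s\le\min(a,b),\qquad a+b+2-s\le p-3.$$

Such a class has weight $-(a+b+2-2s)$, whose absolute value lies in $[2,p-3]$. By (3.1), there is no nonzero $\Theta$-invariant extension class. ∎

**Lemma 6.** *Let $L\le GL(V)$, $U\in\mathrm{Syl}_p(L)$ and $E=O_p(L)$. Suppose $\ell_U(V)\le p-3$ and $L/E$ is a central quotient of $\Gamma$. Then $E$ has a complement in $L$, and all complements are $E$-conjugate.*

*Proof.* Identify $U/E$ with $Y$. The group $U$ has class at most $p-4$, so every $L$-chief factor $M$ of $E$ has $\ell_Y(M)\le p-4$. By Lemma 5, $k\otimes M$ is a sum of modules $M(\lambda)$ with $n(\lambda)\le p-5$.

For existence, descend along a chief series. It suffices to split a section of $L$ which is an extension of $L/E$ by such an $M$. The Lazard correspondence turns its Sylow $p$-subgroup into a Lie algebra extension of $\log Y$ by $M$. The class of this extension in $H^2(\log Y,M)$ is $\Theta$-invariant, so it vanishes by (3.2). Thus the Sylow subgroup splits over $M$, and Gaschütz's theorem splits the section.

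An extension of the trivial module by $M$ has $\ell_Y\le p-3$, so it splits by Lemma 5. Hence $H^1(L/E,M)=0$, and conjugacy follows along the same series. ∎

In the setting of Lemma 6, choose a complement $K$ and a surjection $\Gamma\to K$ sending $Y$ to $U\cap K$. Lemma 5 extends it to $\rho:\boldsymbol\Gamma\to GL(V_k)$. Put $\mathbf K=\rho(\boldsymbol\Gamma)$.

On $\mathfrak y$, the map $d\rho$ is the scalar extension of the isomorphism $\log Y\to\log(U\cap K)$. The same holds for every $\Gamma$-conjugate of $\mathfrak y$, including the opposite one. This gives:

**(3.3)** The map $\rho$ commutes with $\sigma$ and is a central isogeny onto $\mathbf K$. The group $\mathbf K$ is generated by the hulls of the Sylow $p$-subgroups of $K$, so it normalizes $\mathfrak e$. The group $\mathbf E\mathbf K$ is generated by the hulls of the Sylow $p$-subgroups of $L$. Finally, $\mathfrak u=\mathfrak e\oplus\bigoplus_{\gamma>0}ke_\gamma$, where the $e_\gamma$ are root vectors of $\mathbf K$.

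## 4. Walls

A *wall* of a short algebra $\mathfrak u$ is a pair $(\phi,\mathfrak n)$ with the following properties.

- $\phi:SL_2\to GL(V_k)$ is a rational representation with weights in $[4-p,p-4]$. We write $e,f,h$ for the images of the standard basis of $\mathfrak{sl}_2$.
- $\mathfrak n$ is a $\phi(SL_2)$-stable subalgebra of codimension one in $\mathfrak u$, and $\mathfrak u=\mathfrak n\oplus ke$.

The *coroot* of the wall is $t\mapsto\phi(\mathrm{diag}(t,t^{-1}))$.

Since $\mathfrak u$ is short, $\mathrm{Ad}(\exp te)$ acts on $\mathfrak n$ by a polynomial in $t$ of degree at most $p-5$. So the weights of $\mathfrak n$ lie in $[5-p,p-5]$. Both $V_k$ and $\mathfrak n$ are therefore direct sums of restricted simple $SL_2$-modules. Writing $\mathfrak n^f=\{x\in\mathfrak n:[f,x]=0\}$, we obtain:

**(4.1)** We have $\mathfrak n=[e,\mathfrak n]\oplus\mathfrak n^f$ and $[e,\mathfrak n]\subseteq[\mathfrak u,\mathfrak u]\subseteq\mathfrak n$. The weights of $\mathfrak n^f$ lie in $[5-p,0]$.

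Let $\mathbf N(\mathfrak u)$ be the identity component of the reduced normalizer of $\mathfrak u$ in $GL(V_k)$. The next lemma is the key step.

**Lemma 7 (rigidity).** *For every wall $(\phi,\mathfrak n)$ of $\mathfrak u$, the group $\mathbf N(\mathfrak u)$ normalizes $\mathfrak n$.*

*Proof.* We first show that if $y\in\mathfrak{gl}(V_k)$ satisfies $[y,\mathfrak u]\subseteq\mathfrak u$, then $[y,\mathfrak n]\subseteq\mathfrak n$.

Suppose not. We may take $y$ to be a weight vector. It preserves $[\mathfrak u,\mathfrak u]$. So by (4.1) there is $x\in\mathfrak n^f$, of weight $-d\le0$, with $[x,y]\in e+\mathfrak n$. Thus $y$ has weight $d+2$.

Regard $V_k$ as a module for the associative algebra generated by $\phi(SL_2)$, $\mathfrak n$ and $y$. Choose a composition factor $W$ on which $SL_2$ acts nontrivially. Put

$$W_0=0,\qquad W_{s+1}=\{w\in W:\mathfrak nw\subseteq W_s\}.$$

These subspaces are $SL_2$-stable, and $W_{p-3}=W$. Since $[\mathfrak n,y]\subseteq\mathfrak u$, induction gives $yW_s\subseteq W_{s+1}$.

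If $SL_2$ acted trivially on $W_1$, then $W_1$ would be the subspace killed by $\mathfrak u$. It would be $y$-stable and so equal to $W$, a contradiction. Hence $W_1$ contains a vector $v\ne0$ of weight $m\in\{1,2\}$.

Pass to $\bigoplus_sW_s/W_{s-1}$. There $x$ induces an operator of degree $-1$, $y$ one of degree $1$, and $e,f,h$ operators of degree $0$. They satisfy $[x,y]=e$ and $[x,f]=0$. So $z=[y,f]$ has degree $1$ and weight $d$, and $[x,z]=h$. Since $xv=0$,

$$xz^{j+1}v=\sum_{i=0}^j(m+id)\,z^jv=\tfrac12(j+1)(2m+jd)\,z^jv.$$

Take $j$ maximal with $z^jv\ne0$. Its degree gives $j+1\le p-3$, and its weight gives $m+jd\le p-4$. Hence $0<2m+jd\le p-2$. The right side is then nonzero and the left side is zero. This proves the claim.

We now pass to the group. Let $\psi:\mathfrak u\to k$ be linear with kernel $\mathfrak n$. For $x\in\mathfrak n^f$ of weight $-d$, define a rational function on $\mathbf N(\mathfrak u)$ by

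$$F(g)=\frac{\psi(gxg^{-1})}{\psi(geg^{-1})}.$$

For $y\in\mathrm{Lie}\,\mathbf N(\mathfrak u)$, the claim shows that $\psi\circ\mathrm{ad}\,y$ is a multiple of $\psi$. So every right-invariant vector field kills $F$. Hence $dF=0$, and $F$ is a $p$-th power in the function field.

Right translation by the coroot at $t$ multiplies $F$ by $t^{-d-2}$. As $2\le d+2\le p-3$, this forces $F=0$. Thus $\mathbf N(\mathfrak u)$ maps $\mathfrak n^f$ into $\mathfrak n$. It also preserves $[\mathfrak u,\mathfrak u]$, so (4.1) completes the proof. ∎

In the setting of (3.3), each $\alpha\in\Pi$ gives a wall $(\phi_\alpha,\mathfrak n_\alpha)$ of $\mathfrak u$. Here $\phi_\alpha$ is the root $SL_2$, and $\mathfrak n_\alpha=\mathfrak e\oplus\bigoplus_{\gamma>0,\,\gamma\ne\alpha}ke_\gamma$.

**Corollary 8.** *In that setting, $\mathbf N(\mathfrak u)$ normalizes $\mathfrak e$.*

*Proof.* By Lemma 7 it normalizes $\mathfrak u'=\bigcap_\alpha\mathfrak n_\alpha$. In the linear case, $\mathfrak u'=\mathfrak e$. In the unitary case, $\mathfrak u'=\mathfrak e\oplus\bigoplus_\theta ke_\theta$, where $\theta$ runs over the highest roots of the factors. Each $\theta$ gives a wall of $\mathfrak u'$ with subalgebra $\mathfrak e\oplus\bigoplus_{\theta'\ne\theta}ke_{\theta'}$. These subalgebras intersect in $\mathfrak e$. Since $\mathbf N(\mathfrak u)\le\mathbf N(\mathfrak u')$, Lemma 7 applies again. ∎

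**Lemma 9.** *Let $(\phi_\alpha,\mathfrak n_\alpha)$ be a finite nonempty family of walls of a short algebra $\mathfrak t$, with coroots $\alpha^\vee$. Let $\mathbf D$ be a torus which normalizes $\mathfrak t$ and contains the images of all the $\alpha^\vee$. Put $\mathbf B=\exp(\mathfrak t)\mathbf D$, and let $\mathbf G$ be generated by $\mathbf B$ and the groups $\phi_\alpha(SL_2)$.*

1. *$\mathbf B$ is a Borel subgroup of $\mathbf G$.*
2. *$\mathbf D$ normalizes each $\exp(\mathfrak n_\alpha)\phi_\alpha(SL_2)$. The groups $\mathbf P_\alpha=\exp(\mathfrak n_\alpha)\phi_\alpha(SL_2)\mathbf D$ are exactly the parabolic subgroups of semisimple rank one containing $\mathbf B$. The simple coroot of $\mathbf G/R_u(\mathbf G)$ belonging to $\mathbf P_\alpha$ is $\alpha^\vee$. Moreover, $\mathbf P_\alpha=\mathbf P_\beta$ if and only if $\mathfrak n_\alpha=\mathfrak n_\beta$.*
3. *If $\mathfrak n_\alpha\ne\mathfrak n_\beta$, every weight $\mu$ of $\mathbf D$ on $V_k$ satisfies $|\langle\mu,\alpha^\vee\rangle|+|\langle\mu,\beta^\vee\rangle|\le p-4$.*

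*Proof.* Fix one wall $(\phi,\mathfrak n)$ and $t\in\mathbf D$. We show that $t$ normalizes $\mathfrak n+kf$. It normalizes $\mathfrak n$ by Lemma 7. After multiplying $t$ by a value of the coroot, we may assume $e'={}^te\in e+\mathfrak n$. Then $f'={}^tf$ has weight $-2$, normalizes $\mathfrak n$, and satisfies $[e',f']=h$. Hence

$$[e,f'-f]=[e-e',f']\in\mathfrak n.$$

So the image $w$ of $f'-f$ in the $SL_2$-module $\mathfrak{gl}(V_k)/\mathfrak n$ has weight $-2$ and is killed by $e$. Therefore $ef^jw=-j(j+1)f^{j-1}w$. If $w\ne0$, then $f^{p-2}w$ is nonzero of weight $2-2p$. This is impossible, since all weights are at least $8-2p$. Thus $f'\in f+\mathfrak n$.

It follows that $\mathbf D$ normalizes $\exp(\mathfrak n)\phi(SL_2)$, which is generated by $\exp\mathfrak t$ and $\exp(\mathfrak n+kf)$. So each $\mathbf P_\alpha$ is a closed connected group, and $\mathbf P_\alpha/\mathbf B$ is an image of $\mathbb P^1$.

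The $\mathbf P_\alpha$ generate $\mathbf G$, so $\mathbf G=\mathbf P_{\alpha_1}\cdots\mathbf P_{\alpha_m}$ for some sequence. Then $\mathbf G/\mathbf B$ is an image of the Bott–Samelson variety

$$\mathbf P_{\alpha_1}\times^{\mathbf B}\cdots\times^{\mathbf B}\mathbf P_{\alpha_m}/\mathbf B,$$

which is complete. Since $\mathbf B$ is connected and solvable, (1) follows.

The quotient $\mathbf P_\alpha/\exp\mathfrak n_\alpha$ is reductive of semisimple rank one. As $e\notin\mathfrak n_\alpha$, the map $\phi_\alpha$ induces a central isogeny onto its derived group, which identifies the coroot. Every simple root occurs because the $\mathbf P_\alpha$ generate $\mathbf G$. A parabolic subgroup is determined by its unipotent radical. This proves (2).

For (3), put $\nu(\mu)=\sum_{\gamma>0}|\langle\mu,\gamma^\vee\rangle|$, summed over the positive roots of $\mathbf G/R_u(\mathbf G)$. This function is convex and Weyl-invariant. So it suffices to show $\nu(\lambda)\le p-4$ when $\lambda$ is the highest weight of a $\mathbf G$-composition factor of $V_k$.

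Follow a reduced word for the longest Weyl element $w_0$, from a lowest weight vector to a highest one. Each step applies a divided power of a simple root vector, of order at most $p-4$ by the definition of a wall. Each step is thus a nonzero multiple of an ordinary power of an element of $\mathfrak t$. The total exponent is the height of $\lambda-w_0\lambda$, namely $\nu(\lambda)$. Since $\mathfrak t$ is short, $\nu(\lambda)\le p-4$. ∎

## 5. A recognition theorem

In the next theorem, $T$ is not assumed to be a Sylow subgroup of $G$. A *minimal parabolic* subgroup means one of rank one.

**Theorem 10.** *Let $G\le GL(V)$ with $O_p(G)=1$. Let $1\ne T\le G$ be a $p$-subgroup with $\ell_T(V)\le b(p)$. Suppose $G$ is generated by subgroups $B$ and $X_i$ $(i\in I)$ such that:*

- *(a) $T$ is a normal Sylow $p$-subgroup of $B$, and $B$ permutes the $X_i$ by conjugation.*
- *(b) The groups $E_i=O_p(X_i)$ are pairwise distinct subgroups of $T$, $N_T(E_i)\in\mathrm{Syl}_p(X_i)$, and $X_i/E_i$ has a strongly $p$-embedded subgroup.*
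- *(c) If $T\le X_i$, then $N_{X_i}(T)\le B$.*

*Put $L_i=O^{p'}(X_i)$ and $G^+=\langle L_i:i\in I\rangle$. Then $G=G^+B$, each $E_i$ is normal in $T$, and $T\in\mathrm{Syl}_p(G)$. Moreover, $G^+=O^{p'}(\mathbf G^\sigma)$ for a connected semisimple group $\mathbf G$ over $\mathbb F_p$. Its Borel subgroup $B^+=N_{G^+}(T)$ lies in $B$, and its minimal parabolic subgroups containing $B^+$ are exactly the $L_iB^+$.*

*Proof.* The set $I$ is nonempty because $O_p(G)=1$.

**Step 1: $E_i\trianglelefteq T$.** The group $L_i/E_i$ has a strongly $p$-embedded subgroup and acts faithfully on the sum of the $L_i$-composition factors of $V$. So Lemmas 4 and 6 apply, with $U=N_T(E_i)$.

The hull of $N_T(U)$ is connected and normalizes $\mathfrak u$. By Corollary 8, $N_T(U)$ normalizes $E_i$. Hence $N_T(U)=U$, and $U=T$. From now on write $\mathbf N=\mathbf N(\mathfrak t)$.

**Step 2: choice of tori.** Let $H$ be a complement to $T$ in $B$. Put $H_i=H\cap L_i$ and $H_0=\langle H_i:i\in I\rangle$. By (c), $N_{L_i}(T)=TH_i$.

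For any choice in (3.3), $N_{L_i}(T)$ lies in the connected group $\mathbf T\rho(\boldsymbol\Theta)\le\mathbf N$. Thus $H_0\le\mathbf N$. By Corollary 8, $H_0$ normalizes each $E_i$. By (a) and (b), it normalizes each $X_i$ and $L_i$.

By Lemma 6, $E_i$ acts transitively on its complements in $L_i$. Glauberman's lemma on coprime action gives an $H_0$-invariant complement $K_i$. Since $H_i$ is a $p'$-subgroup of $N_{L_i}(K_i)=K_i\times C_{E_i}(K_i)$, it lies in $K_i$. It complements $T\cap K_i$ in $N_{K_i}(T\cap K_i)$.

We can therefore choose $\rho_i:\boldsymbol\Gamma_i\to\mathbf K_i$ as in (3.3) with $\rho_i(\Theta_i)=H_i$. Put $\mathbf H_i=\rho_i(\boldsymbol\Theta_i)$, and let $(\phi_\alpha,\mathfrak n_\alpha)$, for $\alpha\in\Pi_i$, be the resulting walls of $\mathfrak t$.

No root is trivial on $\Theta_i$, by (3.1). So $\mathbf H_i=C_{\mathbf K_i}(H_i)^\circ$, and $H_0$ normalizes $\mathbf H_i$. It also normalizes $\mathbf K_i$, the hull of $T\cap K_i$, and each $\mathfrak n_\alpha$, the last by Lemma 7. Hence it fixes every simple root of $\mathbf K_i$. Therefore $H_0$ centralizes $\mathbf H_i$.

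**Step 3: the tori generate solvable groups in pairs.** Fix $i\ne j$ and put $\mathbf C=\langle\mathbf H_i,\mathbf H_j\rangle$. This is a closed connected subgroup of $\mathbf N$. By Step 2, $H_i$ and $H_j$ are central in it.

Let $V_s\subseteq V_k$ be the subspace killed by all products of $s$ elements of $\mathfrak t$. The weights of $\boldsymbol\Theta_i$ on $V_1$ have coordinates in $[0,p-4]$. By (4.1), those on $\mathfrak t/[\mathfrak t,\mathfrak t]$ have coordinates in $[5-p,2]$. By (3.1), the $\mathbf H_i$-weight spaces in either module are exactly the $H_i$-eigenspaces. So $\mathbf H_i$ and $\mathbf H_j$ commute on both modules.

For $s\ge1$ there are $\mathbf C$-equivariant injections

$$V_{s+1}/V_s\hookrightarrow\mathrm{Hom}\bigl(\mathfrak t/[\mathfrak t,\mathfrak t],\,V_s/V_{s-1}\bigr).$$

Thus $[\mathbf C,\mathbf C]$ acts trivially on every layer, and $\mathbf C$ is solvable.

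**Step 4: the tori commute.** Write $\mathbf C=\mathbf Z\rtimes\mathbf D$, with $\mathbf Z$ connected unipotent and $\mathbf D$ a torus. Choose $c_i,c_j\in\mathbf C$ conjugating $\mathbf H_i,\mathbf H_j$ into $\mathbf D$. These elements normalize $\mathfrak t$, $\mathfrak e_i$, $\mathfrak e_j$ and all the $\mathfrak n_\alpha$. Apply Lemma 9 to the walls of ${}^{c_i}\rho_i$ and ${}^{c_j}\rho_j$. In this step, coroots refer to these conjugated walls.

We claim that

$$\mathfrak n_\alpha\ne\mathfrak n_\beta\qquad(\alpha\in\Pi_i,\ \beta\in\Pi_j). \tag{5.1}$$

Otherwise, applying powers of $\sigma$ gives $\{\mathfrak n_\alpha\}_{\alpha\in\Pi_i}=\{\mathfrak n_\beta\}_{\beta\in\Pi_j}$. By Lemma 9(2), the parabolic subgroups $\mathbf E_i({}^{c_i}\mathbf K_i)\mathbf D$ and $\mathbf E_j({}^{c_j}\mathbf K_j)\mathbf D$ coincide. So do their unipotent radicals $\mathbf E_i$ and $\mathbf E_j$, contrary to (b).

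Suppose $\mathbf Z\ne1$. Choose a closed connected subgroup $\mathbf Z_1\trianglelefteq\mathbf C$ of codimension one in $\mathbf Z$. Let $\zeta$ be the character by which $\mathbf D$ acts on $\mathbf Z/\mathbf Z_1\cong\mathbb G_a$.

If $\zeta$ were trivial on ${}^{c_i}\mathbf H_i$, the image of $\mathbf H_i$ in $\mathbf C/\mathbf Z_1$ would be central. That quotient would then be generated by two commuting tori, although it contains $\mathbb G_a$. So $\zeta$ is nontrivial on ${}^{c_i}\mathbf H_i$. It is trivial on the central subgroup $H_i$.

By (3.1), $|\langle\zeta,\alpha^\vee\rangle|\ge p-1$ for some $\alpha\in\Pi_i$. Likewise $|\langle\zeta,\beta^\vee\rangle|\ge p-1$ for some $\beta\in\Pi_j$. But $\zeta$ is a weight of $\mathfrak{gl}(V_k)$, hence a difference of two weights of $V_k$. Now (5.1) and Lemma 9(3) give $2(p-1)\le2(p-4)$, a contradiction. So $\mathbf C$ is a torus.

**Step 5: identification.** The $\mathbf H_i$ now generate a $\sigma$-stable torus $\mathbf D$. Apply Lemma 9 to all the walls from Step 2. The group $\mathbf G=\langle\mathbf E_i\mathbf K_i:i\in I\rangle$ is $\sigma$-stable and has Borel subgroup $\mathbf T\mathbf D$.

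The Frattini argument and (c) give $G=G^+B$. By (3.3), $G$ normalizes $\mathbf G$. Hence $R_u(\mathbf G)^\sigma\le T$ is normal in $G$, so it is trivial. A connected unipotent $\mathbb F_p$-group of dimension $d$ has $p^d$ rational points, so $R_u(\mathbf G)=1$. Being generated by unipotent elements, $\mathbf G$ is semisimple.

By Lemma 9 and (5.1), its simple roots form the disjoint union of the $\sigma$-orbits $\Pi_i$. The maximal torus of its simply connected cover is therefore $\prod_i\boldsymbol\Theta_i$. The group $O^{p'}(\mathbf G^\sigma)$ is the image of the rational points of this cover. So it has Sylow $p$-subgroup $T$ and Borel subgroup $TH_0\le B$.

Its minimal parabolic subgroups are its intersections with the groups $\mathbf E_i\mathbf K_i\mathbf D$. The $i$-th one contains $L_iH_0$, which properly contains $TH_0$, so it equals $L_iH_0$. These subgroups generate $O^{p'}(\mathbf G^\sigma)$, which is therefore $G^+$. Finally, $G/G^+$ is a quotient of $B/T$, so $T\in\mathrm{Syl}_p(G)$. ∎

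## 6. Proof of Theorem 1

We use induction on the number of conjugacy classes outside $\mathcal H$. Let $\mathcal P$ be a maximal such class. It suffices to prove $(\mathcal H\cup\mathcal P)$-saturation.

By (Q1), we may assume that $\mathcal P$ is centric and contains a fully normalized $P$ satisfying $(\dagger)$ but not $(*)$. We must verify (I) and (II) at $P$ in $\mathcal N=N_{\mathcal F}(P)$. Put

$$N=N_S(P),\qquad G=\mathrm{Out}_{\mathcal F}(P),\qquad T=\mathrm{Out}_S(P)\cong N/P,\qquad R=O_p(G).$$

Then $T\cap R=1$. If $T=1$, then $\mathrm{Aut}_{\mathcal F}(P)=1$ by (Q1), and there is nothing to prove. Assume $T\ne1$.

**Step 1: local subgroups.** For $1\ne A\le T$, let $\hat A$ be its preimage in $N$. Let $G_A\le N_G(A)$ be the image of $\mathrm{Aut}_{\mathcal N}(\hat A)$ in $G$. If $\hat A$ is fully normalized in $\mathcal N$, then axiom (I) at $\hat A$ gives

$$N_T(A)\in\mathrm{Syl}_p(G_A),\qquad\text{and hence}\qquad G_A\cap R=1. \tag{6.1}$$

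This applies whenever $A\trianglelefteq T$. In that case the normalizer of $\mathrm{Aut}_N(\hat A)$ in $\mathrm{Aut}_{\mathcal N}(\hat A)$ maps onto $N_{G_A}(T)$, by the Frattini argument. Its elements extend to $N$ by axiom (II). So

$$N_{G_A}(T)\le G_T\qquad(1\ne A\trianglelefteq T). \tag{6.2}$$

Let $\mathcal E$ be the set of subgroups $1<E<T$ such that $\hat E$ is fully normalized in $\mathcal N$ and $\mathrm{Out}_{\mathcal N}(\hat E)$ has a strongly $p$-embedded subgroup.

Since $P$ is centric, an automorphism of $\hat E$ trivial on $P$ is trivial on $\hat E/P$, and so has $p$-power order. The kernel of $\mathrm{Out}_{\mathcal N}(\hat E)\to G_E/E$ is thus a normal $p$-subgroup, hence trivial. So $G_E/E$ has a strongly $p$-embedded subgroup, and $E=O_p(G_E)$.

We claim that $G=\langle G_T,G_E:E\in\mathcal E\rangle$. By (Q1), it suffices to write each $\mathcal N$-isomorphism $Q\to Q'$, with $P<Q$, as a composite of restrictions of $\mathcal N$-automorphisms of $N$ and of the $\hat E$. This is the usual Alperin–Goldschmidt argument, by downward induction on $|Q|$.

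Indeed, let $Q<N$, and let $Q^*$ be a fully normalized conjugate of $Q$. By (I) and (II), both $Q$ and $Q'$ have isomorphisms to $Q^*$ that extend to their normalizers. So only automorphisms of $Q^*$ need be considered. If $Q^*/P\notin\mathcal E$, then $\mathrm{Out}_{\mathcal N}(Q^*)$ is generated by the elements $g$ with $\mathrm{Out}_N(Q^*)\cap\mathrm{Out}_N(Q^*)^g\ne1$. By (II), their representatives extend to larger subgroups. This proves the claim.

**Step 2: the quotient $\bar G=G/R$.** Let $P=P_0>\dots>P_m=1$ be an $\mathrm{Aut}_{\mathcal F}(P)$-chief series, with factors $W_a=P_a/P_{a+1}$. The kernel of the action on $V=\bigoplus_aW_a$ is $O_p(\mathrm{Aut}_{\mathcal F}(P))$. So $\bar G$ acts faithfully on $V$, and $\ell_T(V)\le b(p)$ by $(\dagger)$.

By (6.1), the groups $G_T$ and $G_E$ embed in $\bar G$. The group $G_T$ permutes the $G_E$. By Step 1, their images satisfy the hypotheses of Theorem 10.

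Put $L_E=O^{p'}(G_E)$ and $G^+=\langle L_E:E\in\mathcal E\rangle$. By that theorem, each $E$ is normal in $T$, and $\bar G^+$ is of Lie type, of rank $|\mathcal E|$. This rank is at least $2$, since otherwise $\bar E\trianglelefteq\bar G$.

By (6.2) and the Frattini argument, $G=G^+G_T$. So $G^+$ is normal of index prime to $p$, and contains $R$. Let $B^+\le G_T$ be the subgroup mapping onto $N_{\bar G^+}(\bar T)$. Then $B^+\le G^+$.

**Step 3: $R=1$.** For a proper subset $J\subset\mathcal E$, put $X_J=\langle B^+,L_E:E\in J\rangle$. Its image is a proper parabolic subgroup of $\bar G^+$. So $O_p(\bar X_J)=\bar A$ for some $1\ne A\trianglelefteq T$, with $A\le E$ for all $E\in J$.

Since $G_T$ and the $G_E$ embed in $\bar G$, the generating subgroups of $X_J$ normalize $A$. By restriction of automorphisms they lie in $G_A$. Hence $X_J\cap R=1$ by (6.1).

Let $\tilde\Delta$ be the poset of cosets $gX_J$, for $g\in G^+$ and proper $J\subset\mathcal E$. It is connected, because the $X_J$ all contain $B^+$ and generate $G^+$. The group $R$ acts freely on it, and the quotient is the building $\Delta$ of $\bar G^+$. As $X_J\cong\bar X_J$, the projection is bijective on the elements above, and on those below, any given element. It is therefore a connected covering with group $R$. This gives a surjection of $G^+$-modules

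$$H_1(\Delta;\mathbb F_p)\twoheadrightarrow R/\Phi(R).$$

Suppose $R\ne1$. By the Solomon–Tits theorem, the rank is $2$ and the left side is the Steinberg module. That module is simple and is free over $\mathbb F_pT$. So $R/\Phi(R)$ is isomorphic to it, and is a chief factor of $\mathrm{Aut}_{\mathcal F}(P)$. Since $T$ has exponent $p$ and order at least $p^2$, it contains $C_p\times C_p$. Thus

$$\ell_T(R/\Phi(R))\ge2p-1.$$

On the other hand, let $C_c$ be the centralizer of $P/P_c$ in $O_p(\mathrm{Aut}_{\mathcal F}(P))$. The map $\alpha\mapsto(x\mapsto\alpha(x)x^{-1})$ embeds $C_c/C_{c+1}$ equivariantly in $\mathrm{Hom}(P/\Phi(P),W_c)$. So every chief factor of $\mathrm{Aut}_{\mathcal F}(P)$ inside its $O_p$ is a subquotient of some $W_a^*\otimes W_c$. But

$$\ell_T(W_a^*\otimes W_c)\le\ell_T(W_a)+\ell_T(W_c)-1\le2p-7.$$

This contradiction shows that $R=1$.

**Step 4: the axioms.** Now Theorem 10 applies to $G$ itself, so $T\in\mathrm{Syl}_p(G)$. A centric subgroup is fully centralized, so (I) holds at $P$.

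For (II), let $\varphi\in\mathrm{Aut}_{\mathcal F}(P)$ have image $g\in G$. Then $N_\varphi/P=T\cap T^g$, which we may assume is nontrivial. By the Bruhat decomposition, $g=bnb'$ with $b,b'\in G_T$ and $n=n_t\cdots n_1$. Here the $n_s\in L_{E_s}$ represent the simple reflections of a reduced word.

The representatives of $b$ and $b'$, and the inner automorphisms of $P$, all extend to $N$ in $\mathcal N$. So it suffices to extend one representative of $n$ to $\hat A$, where $A=T\cap T^n$.

Because the word is reduced, $n_{s-1}\cdots n_1$ conjugates $A$ into $T\cap T^{n_s}=E_s$ for each $s$. Each $n_s$ comes from an $\mathcal N$-automorphism of $\hat E_s$. The restrictions of these automorphisms can therefore be composed on $\hat A$, and the composite is the required extension. This proves (II), and with it Theorem 1. ∎

## 7. Proof of Proposition 3

We adapt the twisting idea of the example in [BCGLO, §2]. Let $p$ be any prime.

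For $i=1,2$, let $K_i=SL_2(p)$, with Sylow $p$-subgroup $U_i$, Borel subgroup $B_i=N_{K_i}(U_i)$ and Steinberg module $V_i$ over $\mathbb F_p$. Put $P=V_1\oplus V_2$. Let $M=\mathrm{Hom}(V_1,V_2)$ act on $P$, with $\xi\in M$ acting by $(v_1,v_2)\mapsto(v_1,v_2+\xi v_1)$. We work inside $P\rtimes(M\rtimes(K_1\times K_2))$.

Choose nonzero vectors $z_1\in V_1^*$ and $z_2\in V_2$ fixed by $B_1$ and $B_2$ respectively. Then $z=z_1\otimes z_2\in M$ centralizes $B_1\times B_2$. Put

$$G_1=P(K_1\times B_2),\qquad G_2=P(B_1\times{}^zK_2),\qquad S=P(U_1\times U_2).$$

Each $V_i$ is the regular $U_i$-module, so $S\cong(C_p\wr C_p)^2$. It is a Sylow $p$-subgroup of both $G_1$ and $G_2$. Let $\mathcal F$ be generated by $\mathcal F_S(G_1)$ and $\mathcal F_S(G_2)$. Put $Q_1=PU_2$, $Q_2=PU_1$ and $\mathcal H=\{S,Q_1,Q_2\}$.

Since $Q_i\trianglelefteq G_i$, the system $\mathcal F$ is $\mathcal H$-generated. An element of $G_{3-i}$ conjugating $Q_i$ into $S$ lies in $P(B_1\times B_2)\le G_i$. So every $\mathcal F$-morphism whose domain contains $Q_i$ is induced by $G_i$. Hence $\mathcal H$ is closed under conjugacy. As each $\mathcal F_S(G_i)$ is saturated, $\mathcal F$ is $\mathcal H$-saturated.

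Choose $k_i\in K_i$ not fixing $z_i$. The commutator of $k_1$ and ${}^zk_2$ is the nonzero element

$$(k_1-1)z_1\otimes(1-k_2)z_2\in M.$$

So $M\cap\mathrm{Aut}_{\mathcal F}(P)$ is a nontrivial normal $p$-subgroup of $\mathrm{Aut}_{\mathcal F}(P)$. It is not contained in $\mathrm{Aut}_S(P)$, which preserves $V_1$. Since $P\trianglelefteq S$, axiom (I) fails at $P$. ∎
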